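\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\map{\dashrightarrow}
\def\OMov{\overline{\mathrm{Mov}}}
\def\OAmp{\overline{\mathrm{Amp}}\,\!}
\def\Pos{\mathrm{Pos}}
\def\BK{\mathcal{BK}}
\def\Enk{E_{nK}}
\def\Hom{\mathrm{Hom}}

\begin{document}

\title[Base loci and movable curves on hyperk\"ahler manifolds]{Stable base loci and movable curves, without small modifications, for hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth projective variety with a holomorphic symplectic form, we prove that the cone of divisors with stable base locus of dimension less than $k$ is dual to the cone of curves sweeping out $k$-dimensional subvarieties of the variety itself. Small modifications, which are indispensable for toric varieties and for Calabi--Yau threefolds, are not needed. We deduce this from a criterion for transcendental classes on compact hyperk\"ahler manifolds, which also gives a deformation invariant formula for the dimension of the base locus.
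\end{abstract}

\maketitle

\section{Introduction}

Two basic theorems detect the size of a base locus by intersecting with curves. On a smooth complex projective variety, a divisor is a limit of base point free divisors exactly when it is nonnegative on all curves, by Kleiman's theorem. It is a limit of effective divisors exactly when it is nonnegative on all curves that sweep out the variety, by \cite{BDPP}. Debarre and Lazarsfeld asked whether base loci of dimension at least $k$ are detected in the same way by some natural collection of curves, such as those that sweep out $k$-dimensional subvarieties.

Payne showed that these curves do not suffice, even on a smooth toric threefold, and he obtained a duality for toric varieties by adding curves that live on small modifications \cite{Pa}. His form of the duality has since been proved for Mori dream spaces \cite{Ch, BDPS}, for projective hyperk\"ahler manifolds by Denisi and R\'ios Ortiz \cite[Theorem B]{DR}, and for Enriques manifolds \cite{DRTX}; see also \cite{Le} for a criterion that uses arbitrary birational models. The duality without modifications is called strong duality in \cite{BDPS}, where it is observed to be rare. Here we prove that strong duality holds, for every $k$, on every smooth projective symplectic variety.

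By a hyperk\"ahler manifold we mean a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$.

\begin{theorem}\label{main}
Let $D$ be a big $\Q$-divisor on a projective hyperk\"ahler manifold $X$, and let $k \geq 1$. The following are equivalent:
\begin{enumerate}
\item The stable base locus of $D$ satisfies $\dim B(D) < k$.
\item $(D \cdot C) \geq 0$ for every rational curve $C$ on $X$ that moves in a family sweeping out a subvariety of dimension at least $k$.
\end{enumerate}
\end{theorem}

Following \cite{Pa}, let $\OAmp^j(X) \subset N^1(X)_\R$ be the closed cone generated by divisors whose stable base locus has codimension greater than $j$. Let $\OMov_k(X) \subset N_1(X)_\R$ be the closed cone generated by irreducible curves on $X$ that sweep out a subvariety of dimension at least $k$.

\begin{theorem}\label{cones}
Let $X$ be a smooth complex projective variety of dimension $2n$. If $X$, or a finite \'etale cover of $X$, carries a holomorphic symplectic form, then
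\[
\OAmp^{2n-k}(X)^\vee = \OMov_k(X) \qquad \mbox{for } 1 \leq k \leq 2n.
\]
\end{theorem}

Both theorems come from a statement that does not require projectivity. A real $(1,1)$-class $\alpha$ is big if it contains a K\"ahler current. Its non-K\"ahler locus $\Enk(\alpha)$ is then the analytic set of points at which every such current has positive Lelong number \cite{Bo2}. For the class of a divisor on a projective manifold, this is the augmented base locus \cite{To}.

\begin{theorem}\label{kahler}
Let $\alpha$ be a big $(1,1)$-class on a hyperk\"ahler manifold $X$, and let $k \geq 1$. Then $\dim \Enk(\alpha) < k$ if and only if $(\alpha \cdot C) > 0$ for every rational curve $C$ on $X$ that moves in a family sweeping out a subvariety of dimension at least $k$.
\end{theorem}

Write $\dim X = 2n$. For $k \leq n$, Theorem \ref{kahler} amounts to the description of the K\"ahler cone by Huybrechts and Boucksom \cite{Hu, Bo1}. For $k = 2n-1$ it amounts to their description of the birational K\"ahler cone \cite{Hu, Bo2}; see also \cite{Dr}. The theorem supplies all of the cases in between.

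The proof also computes the dimension of $\Enk(\alpha)$. The positive cone $\Pos(X) \subset H^{1,1}(X,\R)$ is divided into chambers by the hyperplanes orthogonal to the MBM classes $z \in H_2(X,\Q)$ of type $(1,1)$, and the K\"ahler cone is one of these chambers \cite{AV1}. Given an MBM class $z$, deform $X$ so that $z$ is of type $(1,1)$, is positive on the K\"ahler cone, and vanishes on one of its facets. Let $d(z)$ be the dimension of the union of the rational curves with class proportional to $z$ on this deformation. When $b_2(X) \geq 6$, Amerik and Verbitsky have shown that $d(z)$ does not depend on the deformation chosen \cite[Section 1]{AV4}.

\begin{theorem}\label{formula}
Let $X$ be a hyperk\"ahler manifold with $b_2(X) \geq 6$, and let $\omega$ be a K\"ahler class. If $\alpha \in \Pos(X)$ is not K\"ahler, then
\[
\dim \Enk(\alpha) = \max \{ d(z) : (\omega \cdot z) > 0 \geq (\alpha \cdot z) \},
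\]
where $z$ runs over the MBM classes of type $(1,1)$.
\end{theorem}

So the classes in $\Pos(X)$ with $\dim \Enk(\alpha) < k$ form a single chamber in the coarser arrangement where one keeps only the hyperplanes with $d(z) \geq k$. Likewise, the size of the indeterminacy locus of a bimeromorphic map can be read off from its action on $H^2$.

\begin{corollary}\label{maps}
Let $f : X \map X'$ be a bimeromorphic map of hyperk\"ahler manifolds with $b_2 \geq 6$ that is not an isomorphism. The indeterminacy loci of $f$ and $f^{-1}$ both have dimension $\max d(z)$, taken over the MBM classes $z$ of type $(1,1)$ that are positive on the K\"ahler cone of $X$ and negative on that of $X'$.
\end{corollary}

As in \cite{DR}, we move from a K\"ahler class toward $\alpha$ through a sequence of flops, and find negative curves on one of the resulting models. The difficulty is that the class of such a curve changes, when it is carried back to $X$, if it meets the locus created by the earlier flops. No count of dimensions prevents this. We measure subvarieties instead by the rank of $\sigma$ along them. A set that meets every member of a family of rational curves has rank at least that of the subvariety they sweep out, so the curves of the first flop of maximal rank can be moved off of everything that was flopped before.

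We make no claim about Payne's problem for arbitrary varieties. The next example shows that the symplectic form matters: a trivial canonical bundle is not enough for Theorem \ref{cones}.

\begin{example}
Let $S$ be the blow up of $\P^2$ at a point, with exceptional curve $e$, and let $\ell$ be the pullback of a line. Let $\pi : Y \rightarrow S$ be a general Weierstrass fibration with $K_Y = 0$. Then $Y$ is a smooth threefold, and we identify $S$ with the zero section, whose normal bundle is $K_S$. The divisor $H = S - \pi^* K_S$ is nef, $\pi$-ample, and trivial on $S$. Hence $A = S - 2\pi^* K_S$ is ample, and $2H = A + S$.

The curve $e$ has normal bundle $\O(-1)^{\oplus 2}$, and it is the only curve on which the nef and big divisor $H + \pi^* \ell$ has degree zero. Its flop is therefore a smooth projective threefold $X$ with $K_X = 0$. Write $e^+ \subset X$ for the new curve and $P \cong \P^2$ for the transform of $S$.

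Take $m$ so large that $mA - \pi^* e$ is ample, and set $D = 2mH - \pi^* e$. Then $B(D) \subset S$ and $D|_S = -e$. The transform $D_X$ has stable base locus contained in $P \cup e^+$. It is numerically trivial on $P$, because $(D \cdot \ell) = 0$. So $D_X$ is nonnegative on $\OMov_2(X)$. On the other hand, $D$ has degree $-1$ on the curves of class $\ell - e$, which sweep out $S$. Hence $D_X$ does not lie in $\OAmp^1(X) = \OAmp^1(Y)$.
\end{example}

\section{Hyperk\"ahler preliminaries}

From here until the proof of Theorem \ref{cones}, $X$ is a hyperk\"ahler manifold of dimension $2n$ with symplectic form $\sigma$. Subvarieties are closed, analytic, and irreducible. On $H^{1,1}(X,\R)$, the Beauville--Bogomolov form $q(\alpha,\beta)$ is a positive multiple of $\int_X \alpha \beta (\sigma \overline{\sigma})^{n-1}$ and has signature $(1, b_2 - 3)$ \cite{Be}. The positive cone $\Pos(X)$ is the component of $\{ q > 0 \}$ containing the K\"ahler classes. All of its elements are big \cite[Section 4]{Bo2}.

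A \emph{model} of $X$ is a hyperk\"ahler manifold $X'$ with a bimeromorphic map $f : X \map X'$. We scale the symplectic form $\sigma'$ so that $f^* \sigma' = \sigma$. Let $Z(f) \subset X$ be the indeterminacy locus. Since $f$ preserves volume forms, it is a local isomorphism wherever it is defined, and so it restricts to an isomorphism
\[
X \smallsetminus Z(f) \cong X' \smallsetminus Z(f^{-1}).
\]
Restriction to these open sets identifies $H^2(X)$ with $H^2(X')$, compatibly with $q$ and the Hodge structures. In particular, a compact curve disjoint from $Z(f)$ has the same class as its image. This identification is a parallel transport operator \cite{Hu, Ma}.

We call $z^\perp \subset H^{1,1}(X,\R)$ a \emph{wall} if $z$ is an MBM class of type $(1,1)$. The components of the complement of the walls in $\Pos(X)$ are the \emph{chambers}. Let $\BK$ be the union of the K\"ahler cones of all models of $X$. We use the following known results.

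\begin{enumerate}
\item[(a)] The K\"ahler cone of every model is a chamber \cite[Theorem 6.2]{AV1}.

\item[(b)] The walls are locally finite in $\Pos(X)$. For $b_2 \geq 5$, this holds because primitive MBM classes have bounded square \cite{AV2}, \cite[Theorem 3.17]{AV3}. If $b_2 \leq 4$, then either there is at most one wall, or $X$ is projective with $H^{1,1}(X,\R) = N^1(X)_\R$, in which case it follows from \cite[Corollary 1.1.5]{BCHM} and \cite[Theorem 6.18]{Ma}.

\item[(c)] A class $\alpha \in \Pos(X)$ lies in the closure of $\BK$ if and only if $q(\alpha, F) \geq 0$ for every uniruled prime divisor $F$ \cite[Proposition 4.2]{Hu}.

\item[(d)] Distinct prime divisors satisfy $q(F, F') \geq 0$, and a prime divisor with $q(F) < 0$ is uniruled. Every big class is a $q$-orthogonal sum $P + N$, with $P \in \Pos(X)$ and $N$ an effective $\R$-divisor whose components have negative definite Gram matrix \cite[Section 4]{Bo2}.
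\end{enumerate}

A family of rational curves is a holomorphic map $\phi : T \times \P^1 \rightarrow X$, nonconstant on the fibers over the connected complex manifold $T$. It \emph{sweeps out} a subvariety $V$ if its image lies in $V$ and contains a nonempty open subset of $V$. The space of $1$-cycles on $X$ has countably many components, and they are compact \cite{Fu}. It follows that each component of $\Hom(\P^1, X)$ consisting of nonconstant maps sweeps out a subvariety. It also follows that if a very general point of $V$ lies on a rational curve in $V$ whose class belongs to a given set, then $V$ is swept out by a family whose class belongs to that set.

\section{Rational curves and the rank of the symplectic form}

For a subvariety $W \subset X$, let $2r(W)$ be the rank of $\sigma$ on the tangent space of $W$ at a general point. For a closed analytic set $Z$, let $r(Z)$ be the maximum of $r$ over its components, with $r(\emptyset) = -\infty$. The kernel of $\sigma$ on a tangent space $T_x W$ lies in the symplectic orthogonal of $T_x W$. So $\dim W - 2r(W) \leq 2n - \dim W$, and
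\begin{equation}\label{dimension}
\dim Z \leq n + r(Z).
\end{equation}
If $g : M \rightarrow X$ is a holomorphic map from a connected manifold, then
\begin{equation}\label{pullback}
g(M) \subset Z \quad \Longrightarrow \quad g^* \sigma^j = 0 \ \mbox{ for all } j > r(Z).
\end{equation}
This is true even if $g(M)$ lies in the singular locus. Indeed, $g(M)$ lies in a component $W$ of $Z$, and $\sigma^j$ pulls back to zero on a resolution $\widetilde W$. The projection $M \times_W \widetilde W \rightarrow M$ is proper and surjective, so it is a submersion at some smooth point of the reduced source. Hence $g^* \sigma^j$ vanishes on an open set.

The next proposition is what allows us to dispense with small modifications. Its proof is a form of Mumford's argument with holomorphic $2$-forms \cite{Mu}.

\begin{proposition}\label{avoid}
Let $\phi : T \times \P^1 \rightarrow X$ be a family of rational curves sweeping out $V$, and let $Z \subset X$ be a closed analytic set with $r(Z) < r(V)$. Then the general curve of the family is disjoint from $Z$.
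\end{proposition}

\begin{proof}
Since $\P^1$ has no nonzero holomorphic $1$-forms, $\phi^* \sigma$ is the pullback of a holomorphic $2$-form $\sigma_T$ on $T$. Put $r = r(V)$. The map $\phi$ is generically a submersion to $V$, so $\sigma_T^r \neq 0$.

The curves that meet $Z$ are parametrized by an analytic subset of $T$. Suppose this subset is all of $T$. Then the smooth locus $M$ of some component of $\phi^{-1}(Z)$ is generically submersive over $T$. The pullback of $\sigma^r$ to $M$ equals the pullback of $\sigma_T^r$, so it is nonzero. This contradicts (\ref{pullback}).
\end{proof}

We also need to know that equality holds in (\ref{dimension}) for the subvarieties swept out by extremal curves. This is due to Wierzba and Namikawa for projective contractions \cite{Wi, Na}, and to Amerik and Verbitsky for maximal uniruled subvarieties \cite[Theorem 4.4]{AV1}. We give their argument in the form that we use.

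\begin{proposition}\label{coisotropic}
Let $\beta$ be a nef class such that all curves of $\beta$-degree zero have class in a single ray $R$, and let $V$ be maximal among the subvarieties swept out by rational curves of $\beta$-degree zero. Then $\dim V = n + r(V)$.
\end{proposition}

\begin{proof}
Let $c$ be the codimension of $V$. It suffices to show that the kernel of $\sigma$ on a general tangent space of $V$ has dimension at least $c$, since this is the inequality opposite to (\ref{dimension}).

Among the families that sweep out $V$ with class in $R$, choose one whose class $\gamma$ is smallest. Its members are birational onto their images in general, and they lie in a component of $\Hom(\P^1, X)$. By the maximality of $V$, this component also sweeps out $V$. Let $T$ be the closure of its image in the space of cycles. By Ran's theorem, every component of the deformation space of a rational curve in $X$ has dimension at least $2n-2$ \cite{Ra}, \cite[Section 4]{AV1}. So $\dim T \geq 2n - 2$.

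Let $\pi : U \rightarrow T$ be the normalized universal curve, with evaluation map $\phi : U \rightarrow V$. Choose a very general $t \in T$ and two very general points $u, u'$ of $\pi^{-1}(t)$, and put $x = \phi(u)$. Let $T_x \subset T$ be the image of the component of $\phi^{-1}(x)$ through $u$. Then
\[
\dim T_x \geq (2n-1) - (2n - c) = c - 1.
\]
Because $\beta$ is nef, each component of a cycle in $T$ is a rational curve in $V$ with class in $R$. By the choice of $\gamma$, no such curve of smaller class passes through the very general point $x$. So all cycles in $T_x$ are reduced and irreducible. By bend and break, only finitely many of them pass through any second point. Thus $\phi$ is generically finite on $\pi^{-1}(T_x)$, which has dimension at least $c$.

Near the fiber over $t$ we have $\phi^* \sigma = \pi^* \sigma_T$, as in the proof of Proposition \ref{avoid}. A tangent vector to $T_x$ at $t$ lifts to a tangent vector at $u$ that is killed by $d\phi$, so it lies in the kernel of $\sigma_T$. Therefore the tangent space of $\pi^{-1}(T_x)$ at $u'$ lies in the kernel of $\phi^* \sigma$. Since $\phi$ is a submersion at $u'$, the image of this tangent space lies in the kernel of $\sigma|_V$ at $\phi(u')$. That image has dimension at least $c$.
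\end{proof}

For divisors, the class of the curves is determined by the subvariety they sweep out. This is well known; compare \cite{Hu, Dr}.

\begin{proposition}\label{divisors}
If rational curves of class $\gamma$ sweep out a prime divisor $F$, then $\gamma$ is a positive multiple of $q(\,\cdot\,, F)$. If, in addition, $q(\alpha, F) < 0$ for some $\alpha \in \Pos(X)$, then $\gamma^\perp$ is a wall.
\end{proposition}

\begin{proof}
The kernel of $\sigma|_F$ has rank one. The curves are tangent to it, since $\phi^* \sigma$ comes from the parameter space. So they form a compact family $T$ of dimension $2n-2$, with one member through a general point of $F$. Integration along the curves gives
\[
\int_F \eta \, (\sigma \overline{\sigma})^{n-1} = (\eta \cdot \gamma) \int_T (\sigma_T \overline{\sigma}_T)^{n-1}
\]
for every $(1,1)$-class $\eta$. This proves the first claim.

Now suppose $q(\alpha, F) < 0$. K\"ahler classes are positive on $F$, so the signature of $q$ forces $q(F) < 0$. The orthogonal projection of a K\"ahler class $\omega$ to $\gamma^\perp$ is $\omega + sF$ with $s > 0$. It lies in $\Pos(X)$, and in the closure of $\BK$ by (c) and (d). It does not lie in $\BK$, because it is orthogonal to $F$. By (a), it must lie on a wall. These projections fill an open subset of $\gamma^\perp$, so $\gamma^\perp$ is a wall.
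\end{proof}

\section{The rank of a small modification}

For a bimeromorphic map $f : X \map X'$ of hyperk\"ahler manifolds, define
\[
r(f) = r(Z(f)).
\]
Fix a common resolution $p : Y \rightarrow X$, $p' : Y \rightarrow X'$, with $p'$ a composition of blow ups along smooth centers. Then $p^* \sigma = p'^* \sigma'$, and
\begin{equation}\label{preimage}
p^{-1}(Z(f)) = p'^{-1}(Z(f^{-1})).
\end{equation}

\begin{proposition}\label{rank}
We have $r(f^{-1}) = r(f)$. If $g : X' \map X''$ is another bimeromorphic map of hyperk\"ahler manifolds, then $r(g \circ f) \leq \max \{ r(f), r(g) \}$.
\end{proposition}

\begin{proof}
Let $W'$ be a component of $Z(f^{-1})$, and let $M$ be the smooth locus of a subvariety of $Y$ that maps onto $W'$. The form $p^* \sigma = p'^* \sigma'$ has generic rank $2r(W')$ on $M$, and $p(M) \subset Z(f)$ by (\ref{preimage}). So $r(W') \leq r(f)$, by (\ref{pullback}). The first claim follows by symmetry.

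Let $W$ be a component of $Z(g \circ f)$. Either $W$ lies in $Z(f)$, or $f$ embeds a dense open subset of $W$ in $Z(g)$, compatibly with the symplectic forms. In both cases (\ref{pullback}) gives the required bound on $r(W)$.
\end{proof}

\begin{proposition}\label{flop}
If a class $\beta$ is nef on both $X$ and $X'$, then every component of $Z(f)$ is swept out by rational curves of $\beta$-degree zero.
\end{proposition}

\begin{proof}
Since $f$ is an isomorphism in codimension one, $p^* \beta - p'^* \beta$ is the class of an $\R$-divisor $G$ that is exceptional for both $p$ and $p'$. Now $G$ is $p'$-nef and $-G$ is $p$-nef, so $G = 0$ by the negativity lemma.

Let $x \in Z(f)$, choose $y \in p^{-1}(x)$, and put $x' = p'(y)$. By (\ref{preimage}), the map $f^{-1}$ is not defined at $x'$. Hence $p(p'^{-1}(x'))$ is a positive dimensional subset of $Z(f)$ containing $x$. The fibers of $p'$ are connected by chains of rational curves. So $x$ lies on a rational curve in $Z(f)$ that is the image of a curve contracted by $p'$. This curve has $\beta$-degree zero, because $p^* \beta = p'^* \beta$. If $x$ lies on only one component of $Z(f)$, then the curve lies in that component, and the proposition follows.
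\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{kahler}]
The class $\alpha$ contains a K\"ahler current with analytic singularities exactly along $\Enk(\alpha)$ \cite[Theorem 3.17]{Bo2}. So $\alpha$ is positive on every irreducible curve not contained in $\Enk(\alpha)$. In other words, a subvariety swept out by curves with $(\alpha \cdot C) \leq 0$ lies in $\Enk(\alpha)$. This proves one implication.

For the other, we assume that $\alpha$ is not K\"ahler, and find rational curves on $X$ with $(\alpha \cdot C) \leq 0$ that sweep out a subvariety of the same dimension as $\Enk(\alpha)$.

Suppose first that $\alpha \notin \Pos(X)$, and write $\alpha = P + N$ as in (d). Then $N \neq 0$ and $q(\alpha, N) = q(N) < 0$. So $q(\alpha, F) < 0$ for some component $F$ of $N$. This divisor is uniruled, and by Proposition \ref{divisors} the rational curves that sweep it out are as required.

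Now let $\alpha \in \Pos(X)$. Choose the sign of each MBM class $z$ of type $(1,1)$ so that $z$ is positive on the K\"ahler cone of $X$. Let $\omega$ and $\eta$ be very general K\"ahler classes, with $\eta$ small, and put $\alpha' = \alpha - \eta \in \Pos(X)$. By (b), we have $(\alpha' \cdot z) < 0$ if $(\alpha \cdot z) \leq 0$, and $(\alpha' \cdot z) > 0$ otherwise. The segment from $\omega$ to $\alpha'$ therefore crosses exactly the walls with $(\alpha \cdot z) \leq 0$. Call them $z_1^\perp, \ldots, z_m^\perp$, in the order in which they are crossed. Let $\beta_i \in z_i^\perp$ be the crossing points, and let $K_0, \ldots, K_m$ be the chambers along the segment. Since $\alpha$ is not K\"ahler, neither is $\alpha'$, so $m \geq 1$. Since the endpoints are very general, the only rational classes of type $(1,1)$ in $H_2$ that vanish on $\beta_i$ are the multiples of $z_i$.

\vspace{5 pt}
\noindent \emph{Case 1: some $K_j$ is not the K\"ahler cone of a model.} Take the first such $j$. By (a), $K_j$ is disjoint from the closure of $\BK$. By (c), some uniruled prime divisor $F$ is negative at a point of the segment in $K_j$, while it is positive on $K_{j-1}$. By Proposition \ref{divisors}, the hyperplane orthogonal to $F$ is the wall $z_j^\perp$, and the rational curves that sweep out $F$ have class a positive multiple of $z_j$. These curves are as required, and $\dim \Enk(\alpha) = 2n-1$.

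\vspace{5 pt}
\noindent \emph{Case 2: each $K_i$ is the K\"ahler cone of a model $X_i$.} Here $X_0 = X$, and we have bimeromorphic maps
\[
f_i : X_{i-1} \map X_i, \qquad f = f_m \circ \cdots \circ f_1.
\]
(Such factorizations into wall crossings are standard; see, for instance, \cite{ASV}.) The class $\beta_i$ is nef on $X_{i-1}$ and on $X_i$. Any curve of $\beta_i$-degree zero on $X_{i-1}$ has class a positive multiple of $z_i$. Let $d_i$ be the largest dimension of a subvariety of $X_{i-1}$ swept out by rational curves of this kind; there are such curves, by Proposition \ref{flop}. Each component of $Z(f_i)$ lies in a maximal subvariety swept out by them, so Proposition \ref{coisotropic} and (\ref{pullback}) give
\[
r(f_i) \leq d_i - n.
\]
Let $d$ be the maximum of the $d_i$.

We first bound $\Enk(\alpha)$ from above. Pull back a K\"ahler form of class $\alpha'$ from $X_m$, and add a K\"ahler form of class $\eta$ on $X$. The result is a K\"ahler current in $\alpha$ that is smooth away from $Z(f)$. By (\ref{dimension}) and Proposition \ref{rank},
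\begin{equation}\label{upper}
\dim \Enk(\alpha) \leq \dim Z(f) \leq n + r(f) \leq d.
\end{equation}

Now let $i$ be the \emph{first} index with $d_i = d$, and let $g = f_{i-1} \circ \cdots \circ f_1$. Choose a family of rational curves of $\beta_i$-degree zero that sweeps out a $d$-dimensional subvariety $V \subset X_{i-1}$. By Propositions \ref{rank} and \ref{coisotropic},
\[
r(g^{-1}) = r(g) < d - n = r(V).
\]
Proposition \ref{avoid} then says that the general curve of the family is disjoint from $Z(g^{-1})$. So $g^{-1}$ is an isomorphism on a neighborhood of this curve, and does not change its class. We obtain a family of rational curves on $X$ itself that sweeps out a $d$-dimensional subvariety, and whose class is a positive multiple of $z_i$. Since $(\alpha \cdot z_i) \leq 0$, this subvariety lies in $\Enk(\alpha)$. Hence equality holds throughout (\ref{upper}), and these curves are as required.
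\end{proof}

\begin{proof}[Proof of Theorem \ref{formula} and Corollary \ref{maps}]
Keep the notation of the previous proof. The maximum in Theorem \ref{formula} is taken over $z_1, \ldots, z_m$. In Case 2, the model $X_{i-1}$ is a deformation of $X$ of the kind that defines $d(z_i)$. So $d(z_i) = d_i$, and the formula is the equality in (\ref{upper}). In Case 1, apply Proposition \ref{divisors} to the transform of $F$ on the model with K\"ahler cone $K_{j-1}$. It shows that $d(z_j) = 2n-1$. No larger value occurs, because hyperk\"ahler manifolds are not uniruled.

For the corollary, let $\alpha$ be a K\"ahler class on $X'$. The closure of $\BK$ is convex by (c), so we are in Case 2, and we may take $X_m = X'$. Equality in (\ref{upper}) gives $\dim Z(f) = n + r(f) = d$. The same argument applied to $f^{-1}$ gives $\dim Z(f^{-1}) = n + r(f^{-1})$, which equals $d$ by Proposition \ref{rank}.
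\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An irreducible curve on which $D$ is negative lies in $B(D)$, so (1) implies (2). Assume (2), and let $A$ be ample. By Theorem \ref{kahler}, the augmented base locus of $D + A/m$ has dimension less than $k$ for every $m \geq 1$, and hence so does its stable base locus. Since $D$ is big and $K_X$ is trivial, $B(D)$ equals the restricted base locus $\bigcup_m B(D + A/m)$ \cite[Theorem A]{BBP}. Therefore $\dim B(D) < k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
Put $j = 2n - k$. The inclusion $\OAmp^j(X) \subset \OMov_k(X)^\vee$ holds on any variety. Conversely, let $D$ be a real divisor class that is nonnegative on all curves sweeping out subvarieties of codimension at most $j$. Let $A$ be any ample class such that $D + A$ is rational. It suffices to show that $B(D+A)$ has codimension greater than $j$.

Suppose $X$ is hyperk\"ahler. By \cite{BDPP}, $D$ is pseudo-effective, so $D + A$ is big and Theorem \ref{kahler} gives the claim.

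Next suppose $X = X_0 \times X_1 \times \cdots \times X_s$, where $X_0$ is an abelian variety and the other factors are hyperk\"ahler. Then $D$ and $A$ are sums of pullbacks of classes $D_i$ and ample classes $A_i$ on the factors. Curves that sweep out a subvariety of codimension at most $j$ in $X_i$ give curves with the same property in $X$. So $D_0$ is nef, and $B(D_i + A_i)$ is empty or has codimension greater than $j$ for each $i$. The base locus of $D + A$ lies in the union of the preimages of these sets.

In general, the decomposition theorem \cite{Be} gives a finite \'etale cover $\pi : \widetilde X \rightarrow X$ by such a product, since the symplectic form rules out strict Calabi--Yau factors of dimension at least three. The class $\pi^* D$ satisfies the same hypothesis as $D$, so $B(\pi^*(D + A))$ has codimension greater than $j$. Taking norms of sections shows that its image contains $B(D + A)$.
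\end{proof}

\end{document}
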